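\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tol}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\topr}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1. }}
\newcommand{\rem}[1]{\medskip\noindent{\it Remark #1: }}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{When is Hotelling's statistic asymptotically chi--square?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
We prove that Hotelling's statistic for an i.i.d.\ sample in $\R^d$ is asymptotically $\chi^2_d$ if and only if the underlying law is centered and belongs to the generalized domain of attraction of the normal law. The same condition characterizes the convergence of the multivariate Student statistic to $\n(0,I)$. Necessity was known for $d=1$ (Gin\'e, G\"otze and Mason) and for symmetric laws (Gin\'e and G\"otze). Our result holds for all rowwise i.i.d.\ triangular arrays, and for L\'evy processes normalized by their quadratic variation. We also give a necessary and sufficient condition for the self--normalized central limit theorem when the summands are only independent and individually negligible. No symmetry and no moments are assumed.
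}

\section{Introduction}

Student's and Hotelling's statistics are routinely compared with the normal and the chi--square laws, so it is natural to ask for which distributions this is asymptotically correct. In dimension one, Gin\'e, G\"otze and Mason \cite{GGM} proved that Student's statistic is asymptotically standard normal exactly when the observations are centered and in the domain of attraction of the normal law. This confirmed a conjecture of Logan, Mallows, Rice and Shepp \cite{LMRS}. The other limit laws were later treated in \cite{CG}.

In dimension $d\geq2$ the natural condition involves the {\em generalized domain of attraction of the normal law} (GDAN). A law belongs to it if its partial sums $S_n$ satisfy $A_n(S_n-c_n)\tol\n(0,I)$ for some matrices $A_n$ and vectors $c_n$. This class was described by Hahn and Klass \cite{HK}. For a centered law in GDAN the multivariate Student statistic is asymptotically standard normal, see \cite{Ma}, \cite{Se}, \cite{VMK}. Gin\'e and G\"otze \cite{GG} obtained the converse for symmetric laws, and related partial results are in \cite{Mar}. To our knowledge the general converse has remained open. Applying \cite{GGM} to fixed projections does not give it: the statistic mixes the coordinates through a random matrix, and a law can have all its projections attracted to the normal law without being in GDAN.

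We prove this converse here, under the weaker hypothesis that only the length of the statistic has the right limit. The law of the observations may also change with the sample size. We then turn to independent summands with different laws. Even for $d=1$, the necessity results which we know in that setting require symmetry (Egorov \cite{E}), or convergence of the sums under a deterministic norming (Mason \cite{Mas}), or negligibility of the {\em largest} summand (Shao \cite{Sh}). We only ask that each {\em given} summand be negligible, as in the classical L\'evy--Feller theorem.

Here is the method. For independent vectors $\xi_i$ put $S=\sum_i\xi_i$ and $V=\sum_i\xi_i\xi_i^*$, and consider
\begin{equation}\label{QP}
Q=S^*V^{-1}S,\qquad \Pi=\sum_i|V^{-1/2}\xi_i|^4 .
\end{equation}
This setting resembles that of Jacod's study \cite{J} of power variations of L\'evy processes. There, sums of functions of the increments are handled as triangular arrays. The quadratic variation retains both the Gaussian part and the jumps, while a variation of higher order retains the jumps alone. We regard the $\xi_i$ as increments, $V$ as their realized quadratic variation, and $\Pi$ as their self--normalized variation of order four. Proving a Gaussian limit for $S$ then amounts to removing the jumps, that is, to showing that this fourth order variation vanishes.

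The idea of reading it off the first two moments of $Q$ comes from \cite{GGM} and \cite{GG}. For symmetric laws, with $V$ invertible, one has $\E(Q)=d$ and ${\rm Var}(Q)=2d-2\E(\Pi)$. Without symmetry, odd terms appear in both formulas. When $d=1$ they are controlled in \cite{GGM} by a positivity argument. Our substitute is the positive definiteness on $\R^d$ of the kernel
\begin{equation}\label{ker}
y^*(I+yy^*+zz^*)^{-1}z=\sum_{k\geq0}\frac{(y\cdot z)^{2k+1}}{(1+|y|^2)^{k+1}(1+|z|^2)^{k+1}} .
\end{equation}
It expresses the excess of the mean as a sum of squares, and the first two of these squares control all the odd terms in the variance. For a triangular array the moments of $Q$ need not converge. We get around this by adding a suitable deterministic matrix to $V$.

The results are stated in Section 2 for arrays and in Section 3 for L\'evy processes. Section 4 collects auxiliary facts, and Sections 5 to 7 contain the proofs.

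\section{The statistics $Q_n$ and $T_n$}

\subsection{Setting and notation.}

The dimension $d\geq1$ is fixed. A star denotes transposition, and $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor. For a positive definite matrix $V$, we denote by $L(V)$ one of the two usual solutions of $LL^*=V$. These are the symmetric positive definite root, and the Cholesky root, which is lower triangular with positive diagonal.

For each $n$ we have independent $\R^d$--valued variables $\xi_{n,1},\ldots,\xi_{n,k_n}$, where $k_n\to\infty$. We write $\xi_i$ for $\xi_{n,i}$, and set
\[
S_n=\sum_i\xi_i,\qquad V_n=\sum_i\xi_i\xi_i^*,\qquad \Omega_n=\{V_n\mbox{ is invertible}\}.
\]
On $\Omega_n$ we define
\[
T_n=L(V_n)^{-1}S_n,\qquad Q_n=|T_n|^2=S_n^*V_n^{-1}S_n ,
\]
and outside $\Omega_n$ we put $T_n=0$ and $Q_n=0$. Thus $Q_n\tol\chi^2_d$ implies $\PP(\Omega_n)\to1$. The {\em leverage} of the $i$th summand is
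\begin{equation}\label{lev}
\ell_i=\sup_{u\in\R^d}\frac{(u\cdot\xi_i)^2}{u^*V_nu}\qquad(0/0=0).
\end{equation}
Equivalently $\ell_i=\xi_i^*V_n^+\xi_i$, with the Moore--Penrose inverse. We have
\begin{equation}\label{lev2}
|\xi_i|^2/\tr V_n\leq\ell_i\leq1,\qquad \sum_i\ell_i={\rm rank}\,V_n .
\end{equation}
If the same linear map is applied to all summands, the leverages do not increase. If the map is invertible, they are unchanged, and so is $Q_n$.

We will use the following two properties.

\medskip\noindent
{\bf (N)} $\max_i\E(\ell_i)\to0$.

\medskip\noindent
{\bf (G)} There are deterministic matrices $A_n$ such that
\[
A_nS_n\tol\n(0,I),\qquad A_nV_nA_n^*\topr I,\qquad \max_i|A_n\xi_i|\topr0 .
\]
When each row is i.i.d., (N) always holds, because $\E(\ell_i)\leq d/k_n$.

\subsection{Results: identically distributed summands.}

\begin{theo}\label{T1}
Assume that each row is i.i.d., and let $L$ be either root. The following are equivalent:

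(a) $Q_n\tol\chi^2_d$;

(b) $T_n\tol\n(0,I)$;

(c) $A_nS_n\tol\n(0,I)$ for some deterministic matrices $A_n$.

\noindent Moreover, any matrices $A_n$ as in (c) satisfy (G).
\end{theo}

\rem{1} Student's statistic is $\widehat T_n=L(\widehat V_n)^{-1}S_n$, where
\[
\widehat V_n=\frac{k_n}{k_n-1}\Big(V_n-\frac1{k_n}S_nS_n^*\Big),
\]
with $\widehat T_n=0$ if $\widehat V_n$ is singular. Hotelling's statistic is $|\widehat T_n|^2$. In all theorems of this section, $(T_n,Q_n)$ and $(\widehat T_n,|\widehat T_n|^2)$ can be exchanged; see Subsection \ref{roots}. \qed

For a single i.i.d.\ sequence we obtain the answer to the question of the title.

\begin{theo}\label{T2}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ in $\R^d$, and take $k_n=n$ and $\xi_{n,i}=Y_i$. The following are equivalent:

(a) Hotelling's statistic converges in law to $\chi^2_d$;

(b) Student's statistic converges in law to $\n(0,I)$;

(c) the law of $Y_1$ is in GDAN and $\E(Y_1)=0$.
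\end{theo}

\rem{2} By \cite{HK}, a centered law which is not carried by a hyperplane is in GDAN if and only if
\[
\lim_{x\to\infty}\ \sup_{|u|=1}\ \frac{x^2\,\PP(|u\cdot Y_1|>x)}{\E((u\cdot Y_1)^2\wedge x^2)}=0 .
\]
So (c) is an explicit condition. Since Theorem \ref{T1} allows the law to vary with $n$, it also has a uniform version. The $\chi^2_d$ approximation is valid uniformly over a family of laws exactly when the sums, normed by matrices which may depend on the law, converge to $\n(0,I)$ uniformly over that family. \qed

\subsection{Results: independent summands.}

\begin{theo}\label{T3}
Assume (N), and let $L$ be the Cholesky root. Then $T_n\tol\n(0,I)$ if and only if (G) holds. When $d=1$, these properties are also equivalent to $Q_n\tol\chi^2_1$.
\end{theo}

\rem{3} Let $d=1$, and suppose that $\max_i\E(\xi_i^2/V_n)\to0$. The theorem shows that $S_n/\sqrt{V_n}\tol\n(0,1)$ implies $\max_i\xi_i^2/V_n\topr0$, which is the hypothesis of the necessity result in \cite{Sh}. In contrast with Theorem \ref{T1}, the first part of (G) no longer implies the second. For example, take $k_n=n$ and $\xi_i=(U_i+(-1)^i)/\sqrt n$ with i.i.d.\ standard normal $U_i$. \qed

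\rem{4} Property (G) always implies $T_n\tol\n(0,I)$ for both roots. One case of the converse is not settled here. When $d\geq2$ and the summands have different laws, we do not know whether (N) and $Q_n\tol\chi^2_d$ imply (G), nor whether the symmetric root may be used in Theorem \ref{T3}. Proposition \ref{P} gives both under an additional centering condition. \qed

\section{The case of L\'evy processes}

Let $X$ be a $d$--dimensional L\'evy process with $X_0=0$, and let $[X]$ be its matrix--valued quadratic variation. Set $Q(t)=X_t^*[X]_t^{-1}X_t$ if $[X]_t$ is invertible, and $Q(t)=0$ otherwise.

\begin{theo}\label{T4}
(i) As $t\to0$, we have $Q(t)\tol\chi^2_d$ if and only if $A(t)X_t\tol\n(0,I)$ for some deterministic matrices $A(t)$. The same is true as $t\to\infty$.

(ii) The law of $Q(t)$ is $\chi^2_d$ for some $t>0$ if and only if $X$ is a Brownian motion with no drift and with invertible covariance matrix.
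\end{theo}

Maller and Mason \cite{MM} characterize matrix normed convergence to the normal law as $t\to0$ in terms of the L\'evy triplet, and they also study self--normalization. The new content of (i) is the ``only if'' part for an arbitrary L\'evy process in $\R^d$.

\section{Auxiliary tools}

The letter $C$ stands for constants which do not depend on $n$ or $i$. With any array we associate
\[
\overline\xi_i=\xi_i1_{\{|\xi_i|\leq1\}},\qquad a_i=\E(\overline\xi_i),\qquad b_n=\sum_ia_i,\qquad q_i=\E(1\wedge|\xi_i|^2),
\]
and the regularized quantities
\begin{equation}\label{Rrho}
R_n=S_n^*(I+V_n)^{-1}S_n,\qquad \rho_n=\tr\big((I+V_n)^{-1}\big).
\end{equation}
Observe that $0\leq\rho_n\leq d$, and that $R_n\leq Q_n$ on $\Omega_n$.

\subsection{Norming the array.}

Let $\ep\in(0,1/2]$. An {\em $\ep$--normed version} of $(\xi_i)$ is an array $(B_n\xi_i)$, where the $B_n$ are deterministic lower triangular matrices with positive diagonal, such that the quantities attached to the new array satisfy
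\begin{equation}\label{norm}
K:=1\vee\sup_n\sum_iq_i<\infty,\qquad \limsup_n\E(\rho_n)\leq\ep .
\end{equation}
Passing to such a version does not change $Q_n$, the leverages, the Cholesky statistic $T_n$, or the validity of (N) and (G). When working with a normed version we keep the notation $\xi_i$.

\begin{lem}\label{L1}
If $\PP(\Omega_n)\to1$, an $\ep$--normed version exists for every $\ep\in(0,1/2]$.
\end{lem}

\pf For a deterministic positive definite $M$, put
\[
\phi(M)=\sum_i\E(1\wedge\xi_i^*M^{-1}\xi_i),\qquad \phi'(M)=\E\big(\tr(M(M+V_n)^{-1})\big).
\]
Let $p=\ep/(6d)$. It suffices to find, for all large $n$, a matrix $M$ with $\phi(M)\leq6d/p$ and $\phi'(M)\leq\ep$. We can then take for $B_n$ the inverse of its Cholesky root.

As $\tau\downarrow0$, $\phi'(\tau I)$ tends to $\E(d-{\rm rank}\,V_n)$. So for large $n$ there is $\tau=\tau_n>0$ with $\phi'(\tau I)\leq\ep/6$. Take a copy $(\xi_i')$ of the row and Bernoulli variables $\delta_i$ of mean $p$, with everything independent, and put
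\[
M=\tau I+\sum_i\delta_i\,\xi_i'\xi_i'^{\,*}.
\]
Let $M^{(i)}$ and $V^{(i)}$ be $M$ and $V_n$ with their $i$th terms removed. For positive definite $W$, set
\[
\lambda(x,W)=x^*(W+xx^*)^{-1}x=\frac{x^*W^{-1}x}{1+x^*W^{-1}x}.
\]
This is decreasing in $W$, and $1\wedge x^*W^{-1}x\leq2\lambda(x,W)$. By independence,
\[
d\geq\sum_i\E(\delta_i\,\xi_i'^{\,*}M^{-1}\xi_i')=p\sum_i\E(\lambda(\xi_i,M^{(i)}))\geq\frac p2\,\E(\phi(M)).
\]
Similarly,
\begin{align*}
\E(\phi'(M))&\leq\frac\ep6+p\sum_i\E(\lambda(\xi_i',M^{(i)}+V_n))
\leq\frac\ep6+p\sum_i\E(\lambda(\xi_i',\tau I+V^{(i)}))\\
&=\frac\ep6+p\sum_i\E(\xi_i^*(\tau I+V_n)^{-1}\xi_i)\leq\frac\ep6+pd=\frac\ep3 .
\end{align*}
By Markov's inequality, each of the two required bounds fails with probability at most $1/3$. Hence some realization of $M$ satisfies both. \qed

\begin{lem}\label{L2}
Suppose that $\sum_iq_i\leq K$ for all $n$, where $K\geq1$.

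a) If (N) holds, then $\max_iq_i\to0$.

b) If $\max_iq_i\to0$ and $Q_n\tol\chi^2_d$, then the sequence $b_n$ is bounded.
\end{lem}

\pf Let $J$ be a set of indices such that $q_i\leq1/2$ for all $i\in J$, and let $K'=4Ke^{2K}$. With probability at least $e^{-2K}$ we have $\xi_i=\overline\xi_i$ for all $i\in J$. Both $\sum_J|\overline\xi_i|^2$ and $|\sum_J(\overline\xi_i-a_i)|^2$ have mean at most $K$. Therefore
\begin{equation}\label{low}
\PP\Big(\sum_{i\in J}|\xi_i|^2\leq K',\ \Big|\sum_{i\in J}(\xi_i-a_i)\Big|^2\leq K'\Big)\geq\frac12\,e^{-2K}.
\end{equation}

a) Fix $h\in(0,1/2]$ and take $J=\{i:q_i\leq h\}$. Its complement has at most $K/h$ elements. Suppose that it contains an index $j$. The event $\{|\xi_j|^2>h/2\}$ has probability at least $h/2$ and is independent of the event in (\ref{low}). When both occur, the longest of the vectors $\xi_i$, $i\notin J$, has leverage at least $h/(K+2K')$, by (\ref{lev2}). So $\max_i\E(\ell_i)$ is bounded below by a positive number depending only on $h$ and $K$. By (N), this happens for finitely many $n$ only.

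b) For large $n$ we may take for $J$ the whole row. On the intersection of $\Omega_n$ with the event in (\ref{low}),
\[
|b_n|\leq|S_n|+\sqrt{K'}\leq\sqrt{K'Q_n}+\sqrt{K'}.
\]
Since $Q_n$ is tight and $\PP(\Omega_n)\to1$, the result follows. \qed

\subsection{Passing to a Poisson measure.}

Let $F_n$ be the sum of the laws of $\xi_1,\ldots,\xi_{k_n}$. Consider the points of a Poisson random measure on $\R^d$ with intensity $F_n$, counted with multiplicity. The nonzero ones are the jumps on $[0,1]$ of a compound Poisson process. A tilde indicates that a quantity is computed from these points in place of the $\xi_i$. The next lemma is a form of the classical theorem on accompanying laws, in which the large summands need not be tight.

\begin{lem}\label{L3}
Suppose that $\sum_iq_i$ and $b_n$ are bounded, and that $\max_iq_i\to0$ and $\sum_i|a_i|^2\to0$. Then $\widetilde R_n$ is bounded in $L^r$ for every $r<\infty$. If $(R_n,\rho_n)$ converges in law along a subsequence, then $(\widetilde R_n,\widetilde\rho_n)$ has the same limit along that subsequence.
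\end{lem}

\pf Put $g(x)=(x,xx^*)$. Given a finite family of points, let $G=(S^0,V^0)$ be the sum of $g$ over the points with $|x|\leq1$, and let $D$ be the configuration formed by the other points. The pair (\ref{Rrho}) is a function $\Psi(G,D)$, which is defined for all $S^0\in\R^d$ and all nonnegative definite $V^0$.

The matrix $W=I+V^0+\sum_{x\in D}xx^*$ dominates both $I$ and $\sum_{x\in D}xx^*$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Rb}
\sqrt R\leq|S^0|+\sqrt{\#D}.
\end{equation}
Changing $S^0$ by at most $\delta$ changes $\sqrt R$ by at most $\delta$. Changing $V^0$ by at most $\delta<1$ replaces $W$ by a matrix between $(1-\delta)W$ and $(1+\delta)W$. So for each $m$, the functions $\Psi(\cdot,D)$ with $\#D\leq m$ are uniformly equicontinuous on bounded sets.

In the Poisson model, $\widetilde G_n$ and $\widetilde D_n$ are independent, and $\#\widetilde D_n$ is Poisson with bounded mean. The cumulants of $\widetilde G_n$ of any given order are bounded in $n$. Hence $\widetilde G_n$ is tight, and (\ref{Rb}) yields the first claim.

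Next let $p_i=\PP(|\xi_i|>1)\leq q_i$. We may write $\xi_i=(1-\delta_i)\xi_i^0+\delta_i\xi_i^1$, with all variables on the right independent. Here $\delta_i$ is Bernoulli of mean $p_i$, and $\xi_i^0$, $\xi_i^1$ have the laws of $\xi_i$ given $|\xi_i|\leq1$ and given $|\xi_i|>1$. Then $G_n'=\sum_ig(\xi_i^0)$ is independent of $D_n$, and
\[
\E(|G_n-G_n'|)\leq C\sum_iq_i^{3/2}\to0 .
\]
Coupling each $\delta_i$ with a Poisson variable of mean $p_i$, as in Le Cam's inequality, we get a coupling with $\PP(D_n\neq\widetilde D_n)\leq\sum_ip_i^2\to0$.

Fix an argument $u$ of the characteristic functions, and put
\[
z_j=\E\big((e^{{\rm i}u\cdot g(\xi_j)}-1)1_{\{|\xi_j|\leq1\}}\big),\qquad\mbox{so that}\quad|z_j|\leq C(|a_j|+q_j).
\]
The characteristic functions of $G_n'$ and $\widetilde G_n$ at $u$ are $\prod_j(1+z_j/(1-p_j))$ and $\prod_je^{z_j}$. All factors have modulus at most $1$, so the two products differ by at most $C\sum_j(|z_j|^2+p_j|z_j|)$, which goes to $0$.

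Thus every subsequence has a further subsequence along which $G_n'$ and $\widetilde G_n$ have a common limit in law. Along it we can couple them so that $G_n'-\widetilde G_n\topr0$, independently of $(D_n,\widetilde D_n)$. The equicontinuity of $\Psi$ then gives the second claim. \qed

\subsection{Square roots.}\label{roots}

The sufficiency of (G) is essentially known, see \cite{VMK}. We include a short proof.

\begin{lem}\label{L4}
Under (G), we have $T_n\tol\n(0,I)$ for both roots.
\end{lem}

\pf Let $\Gamma_n,\Gamma_n'$ be positive definite, and $O_n=L(\Gamma_n)^{-1}L(\Gamma_n')$. We claim that
\begin{equation}\label{root}
O_nO_n^*\to I\quad\Longrightarrow\quad O_n\to I .
\end{equation}
Indeed $O_n$ is either triangular with positive diagonal or a product of two positive definite matrices, so its eigenvalues are positive. Any limit point is then an orthogonal matrix with nonnegative real eigenvalues, and must be $I$. By extraction of subsequences, (\ref{root}) also holds for convergence in probability.

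Under (G), $A_n$ is invertible for large $n$, and $\PP(\Omega_n)\to1$. Take $\Gamma_n=(A_n^*A_n)^{-1}$ and $\Gamma_n'=V_n$. Then $L(\Gamma_n)^{-1}A_n^{-1}$ is a deterministic orthogonal matrix. Hence $L(\Gamma_n)^{-1}S_n\tol\n(0,I)$ and $O_nO_n^*\topr I$. We conclude because $T_n=O_n^{-1}L(\Gamma_n)^{-1}S_n$ on $\Omega_n$. \qed

We can now justify Remark 1. The matrix $\widehat V_n$ is invertible exactly on $\Omega_n\cap\{Q_n<k_n\}$, and there $|\widehat T_n|^2=(k_n-1)Q_n/(k_n-Q_n)$. So if one of $Q_n$ and $|\widehat T_n|^2$ converges in law to $\chi^2_d$, both do. In that case $O_n=L(V_n)^{-1}L(\widehat V_n)$ satisfies
\[
O_nO_n^*=\frac{k_n}{k_n-1}\Big(I-\frac1{k_n}T_nT_n^*\Big)\topr I,
\]
and (\ref{root}) gives $\widehat T_n-T_n\topr0$.

\section{Theorem \ref{T1} and its consequence}

\subsection{The fourth order variation of a Poisson measure.}

The following inequality is the main step. It holds for every finite intensity.

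\begin{lem}\label{L5}
Let $x_1,\ldots,x_N$ be the points of a Poisson random measure on $\R^d$ with finite intensity $F$. Define $S$, $V$, $R$, $\rho$ and the leverages $\ell_i$ from these points, and set
\[
\Pi=\sum_i\ell_i^2,\qquad Z=R-d+\rho .
\]
Then $\E(Z)\geq0$ and
\begin{equation}\label{key}
\E(\Pi)\leq\E(R)-\frac12\,\E(Z^2)+\sqrt{\E(Z)\,\E((R+4d)^3)}+2\E(\rho).
\end{equation}
\end{lem}

\pf {\it Step 1.} Put $W=I+V$ and $H_{ij}=x_i^*W^{-1}x_j$. The $N\times N$ matrix $H$ is symmetric, with eigenvalues in $[0,1]$. We have $R=\sum_{i,j}H_{ij}$ and $\tr H=d-\rho$. Hence
\[
Z=\sum_i\zeta_i,\qquad\mbox{where}\quad\zeta_i=\sum_{j\neq i}H_{ij}.
\]
All sums over points which appear below are bounded by powers of $N$. We may therefore use Mecke's formula \cite[Chapter 4]{LP}. It says that the expectation of a sum over points is obtained by adding a point $x$ to the configuration, integrating the corresponding term against $F(dx)$, and taking the expectation. For a sum over ordered pairs of distinct indices one adds two points.

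Write $s=W^{-1/2}S$, so that $|s|^2=R$. For $x\in\R^d$ write $y=W^{-1/2}x$, and define the random tensors
\[
m_k=\int\frac{y^{\otimes(2k+1)}}{(1+|y|^2)^{k+1}}\,F(dx),\qquad k\geq0 .
\]

\step{2} We compute $\E(Z)$. Let $y,z\in\R^d$ have the $2\times2$ Gram matrix $\Gamma$. The left side of (\ref{ker}) is the off--diagonal entry of $\Gamma(I+\Gamma)^{-1}=I-(I+\Gamma)^{-1}$, that is
\[
\frac{y\cdot z}{(1+|y|^2)(1+|z|^2)-(y\cdot z)^2}.
\]
Expanding this in a geometric series proves (\ref{ker}). The terms of the series all have the same sign, so their absolute values add up to at most $1$. By Mecke's formula and Fubini's theorem,
\begin{equation}\label{first}
\E(Z)=\E\Big(\iint x^*(W+xx^*+x'x'^{\,*})^{-1}x'\,F(dx)F(dx')\Big)=\sum_{k\geq0}\E(|m_k|^2).
\end{equation}
In particular $\E(Z)\geq0$.

\step{3} We compute $\E(Z^2)$. Adding a point $x$ changes $W^{-1}$ into
\[
W^{-1/2}\Big(I-\frac{yy^*}{1+|y|^2}\Big)W^{-1/2}.
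\]
The diagonal entry and the off--diagonal row sum attached to the new point are thus
\[
H(x)=\frac{|y|^2}{1+|y|^2},\qquad \zeta(x)=\frac{s\cdot y}{1+|y|^2}.
\]
With $y_j=W^{-1/2}x_j$, each old entry $H_{jl}$ decreases by $(y\cdot y_j)(y\cdot y_l)/(1+|y|^2)$. Since $\sum_{j\neq l}y_jy_l^*=ss^*-I+W^{-1}$, the new value of $Z$ is
\[
Z+2\zeta(x)-\frac{y^*(ss^*-I+W^{-1})y}{1+|y|^2}.
\]
Applying Mecke's formula to $Z^2=\sum_i\zeta_iZ$, to $\sum_i\zeta_i^2$ and to $\sum_iH_{ii}\zeta_i$, we get
\begin{align*}
\E(Z^2)&=2\,\E\Big(\sum_i\zeta_i^2\Big)+\E(Z\,s\cdot m_0)-\E\big(\langle m_1,s\otimes(ss^*-I+W^{-1})\rangle\big),\\
\E\Big(\sum_iH_{ii}\zeta_i\Big)&=\E\big(\langle m_1,s\otimes I\rangle\big).
\end{align*}
Moreover $H^2\leq H$, so $\sum_i(H_{ii}+\zeta_i)^2\leq R$. Combining these three facts yields
\begin{equation}\label{second}
\E(Z^2)+2\,\E\Big(\sum_iH_{ii}^2\Big)\leq2\,\E(R)+\E\Big(Z\,s\cdot m_0-\langle m_1,s\otimes(ss^*+3I+W^{-1})\rangle\Big).
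\end{equation}

\step{4} Both $|Z|$ and $|ss^*+3I+W^{-1}|$ are at most $R+4d$. So the variable in the last expectation of (\ref{second}) is bounded by $(R+4d)^{3/2}(|m_0|+|m_1|)$. By (\ref{first}) and the Cauchy--Schwarz inequality, its mean is at most $2\sqrt{\E(Z)\,\E((R+4d)^3)}$.

Finally, (\ref{lev}) gives $H_{ii}\leq\ell_i\leq1$, and (\ref{lev2}) gives $\sum_i(\ell_i-H_{ii})\leq\rho$. Hence $\Pi\leq\sum_iH_{ii}^2+2\rho$, and (\ref{key}) follows. \qed

\subsection{Removing the jumps.}

We introduce a centering condition, which will be verified separately for Theorems \ref{T1} and \ref{T3}.

\medskip\noindent
{\bf (C)} For every $\ep\in(0,1/2]$, every $\ep$--normed version satisfies $\sum_i|a_i|^2\to0$.

\begin{prop}\label{P}
Assume (N), (C) and $Q_n\tol\chi^2_d$. Then (G) holds. More precisely, take any $\ep$--normed version and put $\Sigma_n=\sum_i\E(\overline\xi_i\overline\xi_i^{\,*})$. Then $\Sigma_n$ and $\Sigma_n^{-1}$ are bounded for large $n$, and
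\begin{equation}\label{concl}
\sum_i\PP(|\xi_i|>h)\to0\quad\forall h>0,\qquad V_n-\Sigma_n\topr0,\qquad\Sigma_n^{-1/2}S_n\tol\n(0,I).
\end{equation}
\end{prop}

\pf {\it Step 1.} Let $\widetilde\Pi_n$ be the sum of the squared leverages for the Poisson measure with intensity $F_n$. Its law is the same for all normed versions. We show that
\begin{equation}\label{Pi0}
\E(\widetilde\Pi_n)\to0 .
\end{equation}
Fix $\ep$, and use Lemma \ref{L1} to pass to an $\ep$--normed version. By Lemma \ref{L2} and (C), the hypotheses of Lemma \ref{L3} are satisfied. From any subsequence we can extract another along which $(R_n,\rho_n,Q_n)$ converges in law, say to $(R,\rho,Q)$. Then $Q$ is $\chi^2_d$, and
\[
0\leq R\leq Q,\qquad0\leq\rho\leq d,\qquad\E(\rho)\leq\ep .
\]
By Lemma \ref{L3}, $(\widetilde R_n,\widetilde\rho_n)$ converges in law to $(R,\rho)$, and all its moments converge. So we can pass to the limit in Lemma \ref{L5}. Put $Z=R-d+\rho$ and $\kappa_d=\E((Q+4d)^3)^{1/2}$. Since $\E(R)\leq d$, we obtain $0\leq\E(Z)\leq\ep$ and, along the subsequence,
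\[
\limsup_n\E(\widetilde\Pi_n)\leq d-\frac12\,\E(Z^2)+\kappa_d\sqrt\ep+2\ep .
\]

It remains to bound $\E(Z^2)$ from below. We have $\E(Q-R)=\E(\rho)-\E(Z)\leq\ep$. Thus $\Delta=Q-R+\rho$ satisfies
\[
|Z-(Q-d)|\leq\Delta\leq Q+d,\qquad\E(\Delta)\leq2\ep .
\]
The variance of $Q$ is $2d$, so
\[
\E(Z^2)\geq2d-2\,\E(|Q-d|\Delta)\geq2d-2\,\E\big((Q+d)^{3/2}\Delta^{1/2}\big)\geq2d-2\kappa_d\sqrt{2\ep}.
\]
Therefore $\limsup_n\E(\widetilde\Pi_n)\leq3\kappa_d\sqrt\ep+2\ep$ along the whole sequence. As $\kappa_d$ depends only on $d$, letting $\ep\to0$ gives (\ref{Pi0}).

\step{2} Now fix an $\ep$--normed version, with $K$ as in (\ref{norm}). With probability at least $e^{-K}$, the Poisson measure has no point outside the unit ball. Independently, with probability at least $1/2$, the squared norms of the points inside add up to at most $2K$. By Mecke's formula and (\ref{lev2}),
\[
\E(\widetilde\Pi_n)\geq\E\Big(\int\Big(\frac{|x|^2}{|x|^2+\tr\widetilde V_n}\Big)^2F_n(dx)\Big)\geq\frac{e^{-K}}2\Big(\frac{h^2}{h^2+2K}\Big)^2F_n(\{|x|>h\}).
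\]
This proves the first part of (\ref{concl}). It follows that $\max_i|\xi_i|\topr0$ and $\sum_i\E(|\overline\xi_i|^4)\to0$, so Chebyshev's inequality gives the second part. We have $\tr\Sigma_n\leq K$, and (\ref{norm}) now yields $\limsup_n\tr((I+\Sigma_n)^{-1})\leq1/2$. Hence $\Sigma_n^{-1}$ exists and is bounded for large $n$.

\step{3} By Lemma \ref{L2}, every subsequence has a further subsequence along which $b_n\to b$ and $\Sigma_n\to\Sigma$, with $\Sigma$ invertible. The covariance matrix of $\sum_i\overline\xi_i$ is $\Sigma_n-\sum_ia_ia_i^*$, and by (C) it tends to $\Sigma$. Lyapunov's theorem gives $S_n\tol\n(b,\Sigma)$. Since $V_n\topr\Sigma$, the limit law of $Q_n$ has mean $d+b^*\Sigma^{-1}b$, which forces $b=0$. This proves the last part of (\ref{concl}), and (G) holds for the normed version with $A_n=\Sigma_n^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{T1}.}

Clearly (b) implies (a). Assume (a), and recall that (N) holds. In any normed version the rows are still i.i.d., and $b_n$ is bounded by Lemma \ref{L2}. So $\sum_i|a_i|^2=|b_n|^2/k_n\to0$. Thus (C) holds, and Proposition \ref{P} gives (c).

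Assume (c), and put $\eta_n=A_n\xi_{n,1}$. By the classical criterion for rowwise i.i.d.\ arrays (\cite[Chapter 15]{K}; see also \cite[Lemma 4.2]{J}), the convergence of the row sums to $\n(0,I)$ implies
\[
k_n\PP(|\eta_n|>h)\to0\quad\forall h>0,\qquad k_n\E(\eta_n\eta_n^*1_{\{|\eta_n|\leq1\}})\to I .
\]
Then $k_n\E(|\eta_n|^41_{\{|\eta_n|\leq1\}})\to0$, and (G) follows from Chebyshev's inequality. Lemma \ref{L4} gives (b). \qed

\subsection{Proof of Theorem \ref{T2}.}

We use a standard fact (\cite{HK}, \cite[Chapter 8]{MS}): a law in GDAN has a finite mean, and the centering $c_n$ may be taken equal to $n\E(Y_1)$. With Theorem \ref{T1} and Remark 1, this shows that (c) implies (b). Obviously (b) implies (a).

Under (a), Theorem \ref{T1} shows that the law of $Y_1$ is in GDAN, so $u=\E(Y_1)$ exists. Almost surely,
\[
\sum_{i\leq n}(u\cdot Y_i)^2\leq\max_{i\leq n}|u\cdot Y_i|\ \sum_{i\leq n}|u\cdot Y_i|={\rm o}(n^2),\qquad\frac1n\,u\cdot S_n\to|u|^2 .
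\]
If $u\neq0$, then $Q_n\geq(u\cdot S_n)^2/u^*V_nu$ on $\Omega_n$, and so $Q_n\topr\infty$. This contradicts (a). Hence $u=0$. \qed

\section{Proof of Theorem \ref{T3}}

In view of Lemma \ref{L4} and Proposition \ref{P}, we only have to verify (C). The truncated means $a_i$ contribute to $V_n$ but not to the variance of $S_n$. We show that if they are not negligible, the tails of the limit law are too light to be standard normal.

\subsection{The one--dimensional case.}

\begin{lem}\label{L6}
Let $d=1$. Suppose that $\sum_iq_i\leq K$, that $\max_iq_i\to0$, and that $\sum_ia_i^2\to\gamma>0$. Then $\PP(V_n>\gamma/2)\to1$, and $Q_n$ does not converge in law to $\chi^2_1$.
\end{lem}

\pf {\it Step 1.} For $h\in(0,1)$, put $\xi_i^h=\xi_i1_{\{|\xi_i|\leq h\}}$ and
\[
S^h=\sum_i\xi_i^h,\qquad V^h=\sum_i(\xi_i^h)^2,\qquad N^h=\sum_i1_{\{|\xi_i|>h\}},\qquad v_n=\E(V^h).
\]
Since $|a_i-\E(\xi_i^h)|\leq q_i/h^2$ and $\sum_iq_i^2\to0$, we have $\sum_i\E(\xi_i^h)^2\to\gamma$. So for fixed $h$,
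\begin{equation}\label{var}
{\rm Var}(S^h)=v_n-\gamma+{\rm o}(1),\qquad\gamma+{\rm o}(1)\leq v_n\leq K,\qquad\sum_i\E((\xi_i^h)^4)\leq h^2v_n .
\end{equation}
Chebyshev's inequality gives $\limsup_n\PP(V^h\leq\gamma/2)\leq4Kh^2/\gamma^2$. As $V_n\geq V^h$ and $h$ is arbitrary, the first claim follows.

\step{2} Suppose that $Q_n\tol\chi^2_1$. Then $b_n$ is bounded, by Lemma \ref{L2}. Passing to a subsequence, we may assume that the measures
\[
\nu_n(A)=\sum_i\E\big((1\wedge\xi_i^2)1_A(1\wedge|\xi_i|)\big)
\]
converge weakly on $[0,1]$ to a finite measure $\nu$. Put
\[
\omega(h)=h\sup_n|b_n|+\int_{[h,1]}\frac hy\,\nu(dy).
\]
By dominated convergence, $\omega(h)\to0$ as $h\to0$. By the portmanteau theorem,
\begin{equation}\label{om}
\limsup_n\E(N^h)\leq\frac{\omega(h)}{h^2},\qquad\limsup_n|\E(S^h)|\leq\frac{\omega(h)}h .
\end{equation}

\step{3} Choose $\delta\in(0,1/3)$ and then $\alpha>0$, small enough for
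\[
\theta:=\frac{(1-3\delta)^2}{1-\gamma/(2K)}>1,\qquad\alpha\sqrt K\leq\frac\gamma2,\qquad2\alpha^2\leq\delta^2\gamma .
\]
Let $x$ be large and $h=\alpha/x$. By (\ref{var}) and (\ref{om}), once $x$ is large enough we have $|\E(S^h)|\leq\delta x\sqrt{v_n}$ for all large $n$. When $V^h>0$, the Cauchy--Schwarz inequality gives
\[
\sqrt{Q_n}\leq|S^h|/\sqrt{V^h}+\sqrt{N^h}.
\]
Since $(1-2\delta)/(1-\delta)+\delta\leq1$, the event $\{Q_n>x^2\}$ is then contained in the union of
\[
E_1=\{N^h>\delta^2x^2\},\qquad E_2=\{V^h<(1-\delta)v_n\},\qquad E_3=\{|S^h-\E(S^h)|>u_n\},
\]
where $u_n=(1-3\delta)x\sqrt{v_n}$.

The exponential Markov inequality gives $\PP(E_1)\leq\exp(-x^2+e^{1/\delta^2}\E(N^h))$. By (\ref{om}), $\limsup_n\PP(E_1)\leq e^{-3x^2/4}$ for large $x$.

Next, from $e^{-z}\leq1-z+z^2/2$ for $z\geq0$ and from (\ref{var}), we get $\PP(E_2)\leq\exp(-\delta^2v_n/(2h^2))$. Hence $\limsup_n\PP(E_2)\leq e^{-x^2}$.

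Finally $hu_n\leq\alpha\sqrt K\leq\gamma/2$, so for large $n$,
\[
{\rm Var}(S^h)+\frac23\,hu_n\leq v_n-\frac\gamma2\leq v_n\Big(1-\frac\gamma{2K}\Big).
\]
The centered summands of $S^h$ are bounded by $2h$, so Bernstein's inequality gives $\PP(E_3)\leq2e^{-\theta x^2/2}$.

Letting $n\to\infty$, we find that a standard normal variable $U$ satisfies
\[
\PP(|U|>x)\leq e^{-3x^2/4}+e^{-x^2}+2e^{-\theta x^2/2}
\]
for all large $x$. This is false, because $\theta>1$. \qed

Let $d=1$, and assume (N) and $Q_n\tol\chi^2_1$. In any normed version we have $\max_iq_i\to0$ by Lemma \ref{L2}, and $\sum_ia_i^2\leq K$. Lemma \ref{L6}, applied along subsequences, shows that $\sum_ia_i^2\to0$. This is (C), and the theorem is proved for $d=1$.

\subsection{The general case.}

We prove by induction on $d$ that (N) and $T_n\tol\n(0,I)$, for the Cholesky root, imply (C). Let $d\geq2$ and take an $\ep$--normed version. By Lemma \ref{L2}, $\max_iq_i\to0$. Suppose, for a contradiction, that $\sum_i|a_i|^2\to\gamma>0$ along a subsequence, to which we restrict ourselves.

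\step{1} If $B_n$ is a bounded sequence of linear maps, then
\begin{equation}\label{lin}
\E(1\wedge|B_n\xi_i|^2)\leq Cq_i,\qquad\big|\E(B_n\xi_i1_{\{|B_n\xi_i|\leq1\}})-B_na_i\big|\leq Cq_i .
\end{equation}
For the second bound, note that the two truncations agree on a fixed neighborhood of $0$, and that both truncated variables are bounded. Since $\sum_iq_i^2\to0$, the error is negligible in $\ell^2$.

Write $\xi_i=(\xi_i',\xi_i'')\in\R^{d-1}\times\R$, and mark with a prime the quantities attached to the array $(\xi_i')$. This array satisfies (N). On $\Omega_n$, its Cholesky statistic consists of the first $d-1$ coordinates of $T_n$. It is also $\ep$--normed, because $\rho_n'\leq\rho_n$. By the induction hypothesis it satisfies (C), so Proposition \ref{P} applies to it. In particular (\ref{concl}) holds for $(\xi_i')$, and $S_n'$, $V_n'$ and $(V_n')^{-1}$ are bounded in probability. By (C) and (\ref{lin}), the contribution of the first $d-1$ coordinates to $\sum_i|a_i|^2$ goes to $0$.

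\step{2} Define
\[
e_n=\sum_i\E(\xi_i'\xi_i''1_{\{|\xi_i|\leq1\}}),\qquad\beta_n=(\Sigma_n')^{-1}e_n,\qquad\eta_i=\xi_i''-\beta_n\cdot\xi_i' .
\]
The sequence $\beta_n$ is bounded. By Step 1, the real array $(\eta_i)$ satisfies the hypotheses of Lemma \ref{L6}, with the same $\gamma$. Put
\[
\sigma_n=\Big(\sum_i\eta_i^2\Big)^{1/2},\qquad w_n=\sum_i\xi_i'\eta_i .
\]
Then $\PP(\sigma_n^2>\gamma/2)\to1$. We show that $w_n/\sigma_n\topr0$, using the decomposition
\[
w_n=\Big(\sum_i\xi_i'\xi_i''1_{\{|\xi_i|\leq1\}}-e_n\Big)+(\Sigma_n'-V_n')\beta_n+\sum_i\xi_i'\xi_i''1_{\{|\xi_i|>1\}} .
\]
For any $h>0$, the second moment of the first term is at most $Kh^2+\sum_i\PP(|\xi_i'|>h)$. So the first two terms tend to $0$ in probability. The norm of the third is at most
\[
\max_i|\xi_i'|\ \Big(\sum_i1_{\{|\xi_i|>1\}}\Big)^{1/2}\Big(\sigma_n+|\beta_n|\sqrt{\tr V_n'}\Big).
\]
Here the first factor tends to $0$ in probability, the second is tight, and the third is tight after division by $\sigma_n$. Hence $w_n/\sigma_n\topr0$.

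\step{3} The map $\xi_i\mapsto(\xi_i',\eta_i)$ is lower triangular with unit diagonal, so it leaves $T_n$ unchanged. On $\Omega_n$, the last coordinate of $T_n$ is therefore
\[
\frac{\sum_i\eta_i-w_n^*(V_n')^{-1}S_n'}{\big(\sigma_n^2-w_n^*(V_n')^{-1}w_n\big)^{1/2}} .
\]
It converges in law to $\n(0,1)$. By Step 2, so does $\sum_i\eta_i/\sigma_n$. This contradicts Lemma \ref{L6}, and the induction is complete. \qed

\section{Proof of Theorem \ref{T4}}

Let $t_n>0$ be any sequence. We take for $\xi_{n,i}$ the increments of $X$ over $k_n$ equal subintervals of $[0,t_n]$. The rows are i.i.d., and $S_n=X_{t_n}$. For fixed $n$, the realized quadratic variation $V_n$ converges in probability to $[X]_{t_n}$ as $k_n\to\infty$.

Suppose that $Q(t_n)\tol\chi^2_d$. Then $[X]_{t_n}$ is invertible with probability tending to $1$, so we can choose $k_n\geq n$ such that $Q_n-Q(t_n)\topr0$. Theorem \ref{T1} provides matrices with $A_nX_{t_n}\tol\n(0,I)$.

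Conversely, given such matrices, choose $k_n\geq n$ such that $A_n(V_n-[X]_{t_n})A_n^*\topr0$. The last claim of Theorem \ref{T1} gives $A_n[X]_{t_n}A_n^*\topr I$, and hence $Q(t_n)\tol\chi^2_d$.

(i) Let $\delta(t)$ be the infimum, over all matrices $A$, of the Prokhorov distance between the law of $AX_t$ and $\n(0,I)$. We have shown that $Q(t_n)\tol\chi^2_d$ if and only if $\delta(t_n)\to0$. It remains to apply this to all sequences $t_n\to0$, or to all sequences $t_n\to\infty$.

(ii) The sufficiency is clear. For the necessity, take $t_n=t$ above. We get $A_nX_t\tol\n(0,I)$ and $A_nV_nA_n^*\topr I$, while $V_n$ converges in probability to the almost surely invertible matrix $[X]_t$. So the sequence $A_n$ is bounded. For any limit point $A$, the variable $AX_t$ is $\n(0,I)$. Hence $A$ is invertible, and $X_t$ is a centered nondegenerate Gaussian vector. Since the law of $X_t$ determines the law of $X$, the result follows. \qed

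\begin{thebibliography}{99}

\bibitem{CG} Chistyakov, G.P. and G\"otze, F. (2004): Limit distributions of Studentized means. {\it Ann. Probab.}, {\bf 32}, 28--77.

\bibitem{E} Egorov, V.A. (1996): On the asymptotic behavior of self--normalized sums of random variables. {\it Theory Probab. Appl.}, {\bf 41}, 542--548.

\bibitem{GG} Gin\'e, E. and G\"otze, F. (2004): On standard normal convergence of the multivariate Student $t$--statistic for symmetric random vectors. {\it Electron. Commun. Probab.}, {\bf 9}, 162--171.

\bibitem{GGM} Gin\'e, E., G\"otze, F. and Mason, D.M. (1997): When is the Student $t$--statistic asymptotically standard normal? {\it Ann. Probab.}, {\bf 25}, 1514--1531.

\bibitem{HK} Hahn, M.G. and Klass, M.J. (1980): Matrix normalization of sums of random vectors in the domain of attraction of the multivariate normal. {\it Ann. Probab.}, {\bf 8}, 262--280.

\bibitem{J} Jacod, J. (2005): Asymptotic properties of power variations of L\'evy processes. arXiv preprint; published in {\it ESAIM Probab. Stat.}, {\bf 11} (2007), 173--196.

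\bibitem{K} Kallenberg, O. (2002): {\it Foundations of Modern Probability}, 2nd ed., Springer: New York.

\bibitem{LP} Last, G. and Penrose, M. (2017): {\it Lectures on the Poisson Process}, Cambridge University Press.

\bibitem{LMRS} Logan, B.F., Mallows, C.L., Rice, S.O. and Shepp, L.A. (1973): Limit distributions of self--normalized sums. {\it Ann. Probab.}, {\bf 1}, 788--809.

\bibitem{Ma} Maller, R.A. (1993): Quadratic negligibility and the asymptotic normality of operator normed sums. {\it J. Multivariate Anal.}, {\bf 44}, 191--219.

\bibitem{MM} Maller, R.A. and Mason, D.M. (2015): Matrix normalized convergence of a L\'evy process to normality at zero. {\it Stochastic Process. Appl.}, {\bf 125}, 2353--2382.

\bibitem{Mar} Martsynyuk, Yu.V. (2013): On the generalized domain of attraction of the multivariate normal law and asymptotic normality of the multivariate Student $t$--statistic. {\it J. Multivariate Anal.}, {\bf 114}, 402--411.

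\bibitem{Mas} Mason, D.M. (2005): The asymptotic distribution of self--normalized triangular arrays. {\it J. Theoret. Probab.}, {\bf 18}, 853--870.

\bibitem{MS} Meerschaert, M.M. and Scheffler, H.-P. (2001): {\it Limit Distributions for Sums of Independent Random Vectors}, Wiley: New York.

\bibitem{Se} Sepanski, S.J. (1996): Asymptotics for multivariate $t$--statistic for random vectors in the generalized domain of attraction of the multivariate normal law. {\it Statist. Probab. Lett.}, {\bf 30}, 179--188.

\bibitem{Sh} Shao, Q.-M. (2018): On necessary and sufficient conditions for the self--normalized central limit theorem. {\it Sci. China Math.}, {\bf 61}, 1741--1748.

\bibitem{VMK} Vu, H.T.V., Maller, R.A. and Klass, M.J. (1996): On the studentisation of random vectors. {\it J. Multivariate Anal.}, {\bf 57}, 142--155.

\end{thebibliography}
\end{document}
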